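\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem*{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\numberwithin{equation}{section}

\begin{document}
\title[Periodic solutions of Duffing equations]{Uniform bounds for the number of\\ periodic solutions of Duffing equations\\ with polynomial nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the number of $T$-periodic solutions of the Duffing equation
$$
x''+cx'+g(x)=h(t) \eqno{(*)}
$$
has an upper bound that does not depend on the forcing $h$. For a nonlinear real polynomial $g$, such a bound exists if and only if either $c\neq0$ and $g'$ is bounded above, or $c=0$ and $g'\le(2\pi/T)^2$. In particular, it exists for $g(x)=ax-x^3$ for every $a$ and every $c\ne0$. If $a>(2\pi/T)^2$, the best bound tends to infinity as $c\to0$, at a rate between $\log(1/|c|)$ and a power of $\log(1/|c|)$.
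\end{abstract}
\maketitle

\section{Introduction}

This paper is about the number of solutions of the periodic problem
\begin{equation}\label{aa}
x''+cx'+g(x)=h(t),\quad x(0)=x(T),\quad x'(0)=x'(T),
\end{equation}
where $g$ is a real polynomial, $c$ is a real constant, and $h$ is an arbitrary integrable $T$-periodic function. Let $N(g,c,T)$ be the supremum, over all $h$, of the number of solutions of (\ref{aa}). The model case is $g(x)=ax-x^3$, for which we write $N(a,c,T)$. Continuing work of Ortega \cite{O1} on convex nonlinearities and their own work with Hou \cite{CLH} on small forcing, H.~Chen and Y.~Li \cite{CL1} proved the following for this case.\medskip
\begin{quotation}
Let $c>0$, $0<a<(\pi/T)^2+c^2/4$ and $h_0=\sqrt{4a^3/27}$. The problem has one solution if $h>h_0$, and three if $0<h<h_0$. Of these three, only the middle one is asymptotically stable.\medskip
\end{quotation}
They conjectured that three is an upper bound for every forcing, and asked what becomes of their upper bounds when $a$ is larger. In \cite{CL2} they obtained the bound three under a strong damping condition. For the Dirichlet and Neumann problems, Church, Dancer and Timourian \cite{CDT} and Ruf \cite{R1} obtained the same bound when $a$ is close to the first eigenvalue, and Ruf \cite{R2} showed that five solutions can occur farther away. For first-order equations see \cite{MST}. These upper bounds concern nonlinearities that interact only with the first eigenvalue. For larger $a$ the solutions need not be ordered, and to our knowledge it was not known whether any bound independent of $h$ exists.

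The question is a second-order form of Pugh's problem on periodic solutions of polynomial equations, which is itself a variant of Hilbert's sixteenth problem. For first-order equations there is no bound in terms of the degree \cite{LN}, and the bound of Ilyashenko \cite{Il} depends on the size of all coefficients, including the forcing. Nakajima and Seifert \cite{NS} proved that a single dissipative analytic planar system with negative divergence has finitely many $T$-periodic solutions. Analyticity also gives uniform bounds in compact families; see for instance \cite{FP}. Here, however, $h$ ranges over a whole Banach space, and the Poincar\'e maps do not form a compact family. For the forced pendulum there is indeed no uniform bound \cite{O2}. Our first result settles the question for all polynomials.

\begin{thm}\label{A}
Let $g$ be a real polynomial of degree at least two. Then $N(g,c,T)$ is finite if and only if one of the following holds:
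\begin{enumerate}
\item $c\neq0$ and $\sup_{\R}g'<\infty$;
\item $c=0$ and $\sup_{\R}g'\le(2\pi/T)^2$.
\end{enumerate}
\end{thm}

The upper bounds hold for a much larger class, defined by one-sided conditions only.

\begin{definition}
Let $M\ge1$ and $\Sigma=\{x\in\C:|\im x|<1/M\}$. The class $\mathcal G_M$ consists of the continuous functions $g\colon\R\times\Sigma\to\C$ that are $T$-periodic in $t$, holomorphic in $x$ and real for real $x$, and that satisfy
\begin{gather}
\re g_x(t,x)\le M\quad\text{on }\R\times\Sigma,\label{g1}\\
\frac{g(t,x)-g(t,y)}{x-y}\le-\frac1M\quad\text{for real $x,y$ with }|x-y|\ge M.\label{g2}
\end{gather}
\end{definition}

\begin{thm}\label{B}
There is a constant $\kappa=\kappa(M,T)$ such that, for all $g\in\mathcal G_M$, $|c|\le M$ and $h\in L^1_T$, the equation
\begin{equation}\label{ab}
x''+cx'+g(t,x)=h(t)
\end{equation}
has the following properties.
\begin{enumerate}
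\item If $c\ne0$, it has at most $\bigl(2+\bigl|\log|c|\bigr|\bigr)^{\kappa}$ $T$-periodic solutions.
\item Every totally ordered set of $T$-periodic solutions has at most $\kappa$ elements.
\item It has at most $\kappa$ solutions with $x(0)=x(T)=0$, and at most $\kappa$ solutions with $x'(0)=x'(T)=0$.
\end{enumerate}
\end{thm}

Replacing $T$ by a multiple of $T$ bounds the subharmonics of each order as well. For the cubic equation, the next result shows that the logarithm cannot be removed and that the bound must grow at least exponentially with $T$.

\begin{thm}\label{Cc}
Let $g(x)=ax-x^3$.
\begin{enumerate}
\item If $a\le(2\pi/T)^2$, then $N(a,c,T)$ stays bounded as $c\to0$.
\item If $a>(2\pi/T)^2$, there are $\kappa_1,\kappa_2>0$ such that, for all small $c\neq0$,
\[
\kappa_1\log\frac1{|c|}\le N(a,c,T)\le\Bigl(\log\frac1{|c|}\Bigr)^{\kappa_2}.
\]
\item If $a>(n\pi/T)^2+c^2/4$ for an integer $n\ge1$, then $N(a,c,T)\ge2^n$.
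\end{enumerate}
\end{thm}

We replace the initial-value problem by Dirichlet problems on short intervals, as in the classical method of broken geodesics (compare \cite{An}). The main observation is that these problems are solvable in a complex strip that does not depend on $h$, and that the resulting matching equations form a normal family. In a limit, either the cycle of equations breaks into chains, or it comes from a planar analytic map. In the second case we use that an area-contracting map cannot fix a closed curve pointwise, an idea that goes back at least to \cite{NS}. Section 3 makes this idea quantitative. Counting zeros by Jensen's formula is familiar from \cite{Il}. The proofs use compactness and give no explicit value of $\kappa$.

We use the following notation.
\begin{enumerate}
\item $L^1_T$ and $C^k_T$ are the spaces of real $T$-periodic functions that are locally integrable and of class $C^k$, respectively.
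\item A holomorphic map is \emph{real} if it takes real points to real points.
\item A zero or fixed point of a holomorphic map is \emph{isolated} if it is isolated among the \emph{complex} zeros or fixed points.
\end{enumerate}

\section{Dirichlet problems on short intervals}

We first recall two standard facts about a holomorphic map $G$ from an open subset of $\C^n$ to $\C^n$.

\smallskip
(F1) If $\bar x$ is an isolated zero of $G$ and $G^k\to G$ locally uniformly, then in some ball around $\bar x$ the number of zeros of $G^k$, for large $k$, is at most the multiplicity of $\bar x$.

(F2) The nonisolated zeros of $G$ form a closed set. If $G$ is real, $\bar x$ is a real nonisolated zero and $\dim\ker DG(\bar x)\le1$, then the real zeros near $\bar x$ form a smooth arc tangent to this kernel, and none of them is isolated. Indeed, $n-1$ of the equations define a curve, and the last one vanishes identically on it.

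\begin{lma}\label{lin}
There is $\tau_0=\tau_0(M)>0$ with the following property. Let $0<\tau\le\tau_0$ and $|c|\le M$, let $\alpha\colon[0,\tau]\to\C$ be continuous with $\re\alpha\le M$, and let $\phi''+c\phi'+\alpha\phi=0$. Then
\begin{enumerate}
\item $|\phi|\le2\max\{|\phi(0)|,|\phi(\tau)|\}$;
\item if $\phi(0)=0$, then $|\phi'(0)|\le2|\phi(\tau)|/\tau$ and $\re\bigl(\phi'(\tau)\overline{\phi(\tau)}\bigr)\ge0$.
\end{enumerate}
\end{lma}

\begin{proof}
Let $\psi_0,\psi_1$ solve $\psi''+c\psi'+M\psi=0$ with boundary values $(1,0)$ and $(0,1)$. For small $\tau$ they are nonnegative, $|\psi_i'|\le2/\tau$, and $\psi=\psi_0+\psi_1$ satisfies $0<\psi\le2$. Where $\phi\ne0$ we have $|\phi|''+c|\phi|'+M|\phi|\ge0$. Hence
\[
w=\bigl(|\phi|-|\phi(0)|\psi_0-|\phi(\tau)|\psi_1\bigr)/\psi
\]
satisfies $w''+(c+2\psi'/\psi)w'\ge0$ wherever $w>0$. It vanishes at both ends, so $w\le0$. This gives (1) and the first part of (2). If $\phi(0)=0$, then
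\[
e^{c\tau}\phi'(\tau)\overline{\phi(\tau)}=\int_0^\tau e^{ct}\bigl(|\phi'|^2-\alpha|\phi|^2\bigr)\,dt .
\]
By Poincar\'e's inequality, the real part is nonnegative when $Me^{M\tau}\tau^2\le1$.
\end{proof}

Reversing time gives the corresponding statement when $\phi(\tau)=0$. Fix $n\ge3$ with $\tau=T/n\le\tau_0$, and put $t_j=j\tau$ and $D=\{u\in\C:|\im u|<1/(3M)\}$.

If (\ref{ab}) has a $T$-periodic solution $x_*$, we put $y=x-x_*$ and replace $g$ by $g(t,x_*(t)+y)-g(t,x_*(t))$, which again belongs to $\mathcal G_M$. It therefore suffices to study
\begin{equation}\label{norm}
y''+cy'+g(t,y)=0,\qquad g\in\mathcal G_M,\quad g(t,0)=0,\quad |c|\le M.
\end{equation}

\begin{lma}\label{dir}
For $(u,v)\in D^2$, equation \textup{(\ref{norm})} has a unique solution $y\colon[t_j,t_{j+1}]\to\Sigma$ with $y(t_j)=u$ and $y(t_{j+1})=v$. The functions
\[
A_j(u,v)=-y'(t_j),\qquad B_j(u,v)=y'(t_{j+1})
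\]
are real and holomorphic on $D^2$ and vanish at the origin. Moreover,
\begin{enumerate}
\item $\re\partial_uA_j\ge0$ and $\re\partial_vB_j\ge0$;
\item $\sigma_j:=-\partial_vA_j=-e^{c\tau}\partial_uB_j$ satisfies $0<|\sigma_j|\le2/\tau$, and $\sigma_j>0$ on $\R^2$;
\item there is $\gamma=\gamma(M,\tau)>0$ such that, for real $u,v$ with $|u|\ge\max\{M,|v|\}$, both $\sgn(u)A_j(u,v)$ and $\sgn(u)B_j(v,u)$ are at least $\gamma(|u|-M)$.
\end{enumerate}
\end{lma}

\begin{proof}
The difference of two solutions satisfies a linear equation whose coefficient is an average of $g_x$. By (\ref{g1}) and Lemma \ref{lin}, the solution is unique and $|y|\le2\max\{|u|,|v|\}$. Likewise, $\im y$ satisfies the linear equation with coefficient
\[
\int_0^1\re g_x(t,\re y+is\im y)\,ds\le M,
\]
so that $|\im y|\le2/(3M)$. These estimates and the Arzel\`a--Ascoli theorem show that the set of $(u,v)$ for which a solution exists is closed in $D^2$. The linearized Dirichlet problem has only the trivial solution, so this set is open and $y$ is holomorphic in $(u,v)$. The set contains the origin, hence is all of $D^2$. By uniqueness, real data give real solutions.

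Apply Lemma \ref{lin}(2) to $\phi_0=\partial_uy$ and $\phi_1=\partial_vy$. This gives (1) and the upper bound in (2). The identity in (2) is Liouville's formula for the Wronskian of $\phi_0$ and $\phi_1$. Also $\sigma_j=\phi_1'(t_j)\ne0$, because $\phi_1(t_j)=0$ and $\phi_1\not\equiv0$. For real data, $\phi_1$ has no other zero by Lemma \ref{lin}(1), and $\phi_1(t_{j+1})=1$. So $\sigma_j>0$.

For (3), let $u\ge\max\{M,|v|\}$. Let $\chi>0$ solve $\chi''+c\chi'=\chi/M$ with $\chi=1$ at both ends. Then $\chi'(t_j)\le-\gamma$ and $\chi'(t_{j+1})\ge\gamma$ for some $\gamma(M,\tau)>0$. Put $w=y-M-(u-M)\chi$, so that $w\le0$ at both ends. Where $w>0$ we have $y>M$, and (\ref{g2}) gives $w''+cw'\ge(w+M)/M>0$. Hence $w\le0$. Since $w(t_j)=0$, we get $A_j(u,v)\ge\gamma(u-M)$. The other cases are symmetric.
\end{proof}

For $x=(x_j)_{j\in\mathbb Z/n}\in D^n$, put
\begin{equation}\label{nodal}
G_j(x)=B_{j-1}(x_{j-1},x_j)+A_j(x_j,x_{j+1}).
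\end{equation}
The map $y\mapsto(y(t_j))_j$ is a bijection from the real $T$-periodic solutions of (\ref{norm}) onto the real zeros of $(G_j)_j$. By Lemma \ref{dir}(3), if $x$ is real and $|x_j|=\max_i|x_i|\ge M$, then
\begin{equation}\label{coer}
|G_j(x)|\ge\gamma(|x_j|-M).
\end{equation}
In particular, all real zeros lie in $[-M,M]^n$.

Now take any sequence of equations (\ref{norm}), indexed by $k$. We pass to subsequences without comment, and all limits are locally uniform. We may assume that $c_k\to c$ and, by Montel's theorem, that $\sigma_j^k\to\sigma_j$. By Hurwitz's theorem, $\sigma_j$ is either identically zero or nowhere zero. Put
\[
\lambda_j^k=\partial_vB^k_{j-1}(0,0)+\partial_uA^k_j(0,0).
\]
Both terms are nonnegative. A holomorphic function $F$ on $D^2$ with $\re F\ge0$ satisfies $|F|\le C_K|F(0)|$ on each compact set $K$. So there are two possibilities for each $j$.
\begin{enumerate}
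\item[(a)] The sequence $\lambda_j^k$ is bounded, and we call $j$ \emph{free}. Then $A^k_j$, $B^k_{j-1}$ and $G^k_j$ converge. We denote the limits by $A_j$, $B_{j-1}$ and $G_j$.
\item[(b)] $\lambda_j^k\to\infty$, and we call $j$ \emph{pinned}. We replace $G_j^k$ by $G_j^k/\lambda_j^k$, which does not change the zeros. The new sequence converges to a function $G_j$ of $x_j$ alone, with $G_j(0)=0$, $G_j'(0)=1$ and $\re G_j'\ge0$. Hence $\re G_j'>0$, and the only zero of $G_j$ in the convex set $D$ is $0$.
\end{enumerate}
Thus $G^k\to G$. Estimate (\ref{coer}) passes to the limit at free indices, so the set $Z$ of real zeros of $G$ is a compact subset of $[-M,M]^n$. The real zeros of $G^k$ accumulate only on $Z$. We call the limit \emph{broken} if some index is pinned or some $\sigma_j$ vanishes identically.

\begin{lma}\label{broken}
If the limit is broken, the number of real zeros of $G^k$ is bounded as $k\to\infty$.
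\end{lma}

\begin{proof}
By (F1) and compactness, it suffices to show that every point of $Z$ is isolated. The pinned variables vanish at every zero. The free indices split into maximal strings $p,p+1,\dots,q$ in which $\sigma_p,\dots,\sigma_{q-1}$ are nowhere zero. At a free index we have
\begin{equation}\label{offd}
\partial G_j/\partial x_{j-1}=-e^{-c\tau}\sigma_{j-1},\qquad \partial G_j/\partial x_{j+1}=-\sigma_j .
\end{equation}
So, once the pinned variables are set to zero, the equations $G_p=\dots=G_q=0$ involve only $x_p,\dots,x_q$, and they form a chain that does not close up. The zero set of $G$ is the product of the zero sets of these chains. Each chain has the zero $0$, so its real zeros form a compact set.

By (\ref{offd}), a vector in the kernel of the linearized chain is determined by its $p$-th entry. By (F2), the real nonisolated zeros of the chain form a compact one-dimensional manifold on which $x_p$ has no critical point. This manifold must be empty.
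\end{proof}

\section{Fixed points of planar analytic maps}

We write $(q,p)$ for the coordinates of $\C^2$.

\begin{lma}\label{plane}
Let $U\subset\C^2$ be bounded and open. Let $P_k$ be real holomorphic maps into $\C^2$ that converge to $P$ uniformly on a neighborhood of $\overline U$, and suppose that $P$ has no real fixed point on $\partial U$. Suppose that there are constants $b_k\ne1$, with $b_k\to b$, such that
\begin{equation}\label{area}
\det DP_k=b_k,\qquad \oint_{P_k(\ell)}p\,dq=b_k\oint_\ell p\,dq
\end{equation}
for every closed $C^1$ curve $\ell\subset U\cap\R^2$. Let $N_k$ be the number of real fixed points of $P_k$ in $U$.
\begin{enumerate}
\item If $b\neq1$, then $N_k$ is bounded for large $k$.
\item If $b=1$, there is $\kappa$ such that $N_k\le\bigl(\log\frac1{|1-b_k|}\bigr)^\kappa$ for large $k$.
\end{enumerate}
\end{lma}

\begin{proof}
Let $Y\subset U$ be the compact set of real fixed points of $P$ in $\overline U$.

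If $b\ne1$, then $DP$ is nowhere the identity. By (F2), the nonisolated points of $Y$ form a compact one-dimensional manifold. A component $\ell$ would be a Jordan curve with $\oint_\ell p\,dq=b\oint_\ell p\,dq$, so it would enclose zero area. Hence all points of $Y$ are isolated, and (F1) gives (1).

Now let $b=1$ and let $k$ be large. Put
\[
f=P_k-\mathrm{id},\quad \eps=|1-b_k|,\quad L=\log(1/\eps),\quad r=\eps^2 .
\]
The letter $C$ denotes constants independent of $k$. The first two derivatives of $f$ are bounded by $C$. Since $\det(I+Df)=b_k$, we have $\|Df\|\ge\eps/C$ everywhere.

\smallskip
\emph{Step 1: frames.} Let $z_0\in Y$. The map $P-\mathrm{id}$ does not vanish identically near $z_0$; otherwise it would vanish on a component of $U\cap\R^2$, and so at a real point of $\partial U$. Move the origin of the source to $z_0$. Rotate the source and the target so that neither component of $P-\mathrm{id}$ vanishes identically on either coordinate axis.

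There are four ways to name the coordinates $x,y$ and the components $f^1,f^2$. We call each of them a \emph{frame}. By the Weierstrass preparation theorem and Rouch\'e's theorem, each frame has a bidisc $|x|<\rho$, $|y|<\rho'$ and an integer $\nu$, independent of $k$, such that $|f^2|\le1$ on the bidisc and $f^1(x,\cdot)$ has exactly $\nu$ zeros $y_1(x),\dots,y_\nu(x)$ there, counted with multiplicity. Choose a neighborhood $V(z_0)$ of $z_0$ contained in $\{|x|<\rho/40,\ |y|<\rho'/2\}$ for all four frames. Finitely many of these neighborhoods cover $Y$, and we keep only their frames. They also cover all real points of $U$ at which $|f|\le\eps^4$.

\smallskip
\emph{Step 2: a gap in the values of $f^2$.} In each frame, let $E_0=1$, and let $E_1,\dots,E_\nu$ be the elementary symmetric functions of the numbers $f^2(x,y_i(x))$. They are holomorphic and bounded by $2^\nu$ for $|x|<\rho$. Put
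\[
K_j=-\log\max_{|x|\le\rho/20}|E_j|\in(-\infty,\infty].
\]
The total number $m$ of these quantities, over all frames, does not depend on $k$. Choose $H\in\{L^5,L^{10},\dots,L^{5(m+1)}\}$ so that none of them lies in $[H/L^2,HL^2]$.

Fix a frame, and let $j$ be the largest index with $K_j<H/L^2$. Cartan's minimum modulus theorem \cite[Ch.~I, Thm.~11]{Le} states that if $F$ is holomorphic in $|x|\le2eR$, $F(0)=1$ and $0<\eta\le3e/2$, then
\[
\log|F|\ge-\Bigl(2+\log\frac{3e}{2\eta}\Bigr)\log\max_{|x|\le2eR}|F|
\]
in $|x|\le R$, outside discs whose radii have sum at most $4\eta R$. Apply it with $R=\rho/10$ around a point where the maximum defining $K_j$ is attained. We get $|E_j|\ge e^{-CH/L}$ on $|x|\le\rho/20$, outside \emph{exceptional discs} whose radii have sum at most $\eps^3$. For such $x$, and for $e^{-HL}\le|\lambda|\le e^{-H}$,
\[
\sum_{i\ne j}|E_i(x)|\,|\lambda|^{j-i}\le Ce^{-H}+\nu e^{-HL^2+\nu HL}<|E_j(x)| .
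\]
So $\lambda$ is not a root of $\sum_i(-1)^iE_i(x)\lambda^{\nu-i}$. That is,
\begin{equation}\label{gap}
|f^2(x,y_i(x))|\notin[e^{-HL},e^{-H}]\quad\text{for all $i$, outside the exceptional discs.}
\end{equation}

\emph{Step 3: leaves.} Let $z\in U$ be real with $|f(z)|\le\eps^4$. Choose $z_0$ with $z\in V(z_0)$, and a frame at $z_0$ in which $s=|f^1_y(z)|$ is the largest modulus of an entry of $Df(z)$. Then $s\ge\eps/C$. Within distance $4r$ of $z$, the matrix $Df$ varies by $O(r)=o(s)$.

By Rouch\'e's theorem, for $|x-x(z)|<r$ the equation $f^1=0$ has a unique solution $y=\varphi(x)$ with $|y-y(z)|<3r$. The function $\varphi$ is real and holomorphic, and $|\varphi'|\le2$. We call its graph the \emph{leaf} of $z$, and put $d_z(x)=f^2(x,\varphi(x))$. For real $w$ with $|w-z|<r$, the mean value theorem gives
\begin{equation}\label{near}
|y(w)-\varphi(x(w))|+|d_z(x(w))|\le C|f(w)|/\eps .
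\end{equation}
Choose a circle with center $x(z)$ and radius between $r/2$ and $3r/4$ that misses the exceptional discs. By (\ref{gap}), either $|d_z|>e^{-H}$ on the whole circle, or $|d_z|<e^{-HL}$ on the whole circle and hence inside it. We call $z$ \emph{steep} in the first case and \emph{flat} in the second.

We claim that if $z$ is flat and $w$ is real, with $|w-z|\le r/4$ and $|f(w)|\le\eps^4$, then $w$ is flat. By (\ref{near}), the real part of the leaf of $z$ passes within $o(r)$ of $w$. So it contains an arc of diameter at least $r/10$ that lies within $r/4$ of $w$ and on which $|f|\le e^{-HL}$. Now use (\ref{near}) for the leaf of $w$, in the frame of $w$. The arc lies within $Ce^{-HL}/\eps$ of that leaf. It therefore projects onto a real interval of length at least $r/30$, contained in $|x-x(w)|\le r/4$, on which $|d_w|\le Ce^{-HL}/\eps$. Also $|d_w|\le1$ on $|x-x(w)|<r$. The two-constants theorem gives $|d_w|\le e^{-HL/C}<e^{-H}$ on $|x-x(w)|\le3r/4$. So $w$ is not steep, and the claim follows.

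\smallskip
\emph{Step 4: there are no flat points.} Suppose that $z$ is flat. On its leaf, $Df$ maps $(1,\varphi')$ to $(0,d_z')$, and $|d_z'(x(z))|\le2e^{-HL}/r$. Hence, on the real disc $|w-z|<r$, the smaller singular value of $Df$ is $O(r)=o(s)$, while the larger one is comparable to $s$.

Let $\mathbf e(w)$ be a unit eigenvector of $Df\,Df^{\top}$ for the larger eigenvalue. It can be chosen smoothly on the disc, with $|D\mathbf e|\le C/s$. The condition $\mathbf e\cdot f=0$ depends neither on the sign of $\mathbf e$ nor on the frame. Since $|f|\le Csr$ on the disc,
\[
\nabla(\mathbf e\cdot f)=\mathbf e^{\top}Df+O(r),\qquad Df=\mathbf e\,\mathbf e^{\top}Df+O(r).
\]
Thus $|\partial_y(\mathbf e\cdot f)|\ge(1-o(1))s$ and $|\partial_x(\mathbf e\cdot f)|\le(\sqrt2+o(1))s$. Consider the real rectangle
\[
Q_z=\{|x-x(z)|<r/20,\ |y-y(z)|<r/5\}.
\]
In $Q_z$, the zero set of $\mathbf e\cdot f$ is a smooth graph over the whole $x$-interval, with slope at most $2$. It lies within $Ce^{-HL}/\eps$ of the leaf, so $|f|\le e^{-HL/2}$ on it. By Step 3, all its points are flat.

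Let $\mathcal V$ be the set of flat points at which $\mathbf e\cdot f=0$. We have shown that $\mathcal V\cap Q_z$ is exactly this graph for every flat $z$. Therefore $\mathcal V$ is a nonempty compact one-dimensional manifold, and $|f|\le e^{-HL/2}$ on it. Let $\ell$ be a component. It is covered by $C/r^2$ rectangles $Q_z$, so its length is at most $C/r$. For $z\in\ell$, one of the two sides of the graph in $Q_z$ lies inside $\ell$, so $\ell$ encloses an area of at least $r^2/C$. Write $f=(f_q,f_p)$ in the original coordinates. Then (\ref{area}) gives
\[
\frac{\eps r^2}{C}\le\Bigl|\oint_{P_k(\ell)}p\,dq-\oint_\ell p\,dq\Bigr|
=\Bigl|\oint_\ell f_p\,d(q+f_q)-f_q\,dp\Bigr|\le\frac{C}{r}\,e^{-HL/2}.
\]
This is impossible, because $H\ge L^5$.

\smallskip
\emph{Step 5: counting.} Let $S$ be a maximal $r/4$-separated set of real zeros of $f$ in $U$. By (\ref{near}), every real zero lies on the leaf of some $z\in S$, over the inside of its circle.

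In each frame, choose $\theta\in(0,e^{-H})$ at distance at least $e^{-H}/C$ from the $\nu$ numbers $f^2(0,y_i(0))$. Every $z\in S$ is steep, so $d_z$ and $d_z-\theta$ have the same number of zeros inside the circle. These zeros of $d_z-\theta$ are zeros of the holomorphic function
\[
\mathcal R(x)=\prod_{i=1}^\nu\bigl(f^2(x,y_i(x))-\theta\bigr),
\]
and multiplicities coming from distinct points $(x,y)$ add. We have $|\mathcal R|\le2^\nu$ and $|\mathcal R(0)|\ge(e^{-H}/C)^\nu$. By Jensen's formula, $\mathcal R$ has at most $CH$ zeros in $|x|\le\rho/2$. Since $S$ is $r/4$-separated, a point lies on at most $C$ of the leaves. Summing over the frames, we obtain $N_k\le CH\le L^{5m+6}$.
\end{proof}

\section{Proof of the theorems}

The lower bounds need a form of the classical perturbation argument for a circle of periodic solutions (see Loud \cite{Lo}) that is uniform in the frequency of the forcing.

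\begin{lma}\label{mel}
Let $F$ be a real polynomial, and let $X$ be a nonconstant solution of $y''+F(y)=0$ with minimal period $\omega$ and Fourier coefficients $\widehat X_m$. Suppose that the derivative of the period with respect to the energy is nonzero at $X$. Fix a bounded neighborhood of the orbit in the phase plane. There is $\delta>0$ such that, if $m\ge1$, $0<\eps\le\delta|\widehat X_m|$, and $\varrho$ has $C^1$-norm at most $1$ on that neighborhood, then
\[
y''+F(y)=\eps\cos(2\pi mt/\omega)+\eps^2\varrho(y,y')
\]
has at least $2m$ solutions of period $\omega$.
\end{lma}

\begin{proof}
By the hypothesis on the period, the $\omega$-periodic solutions of $w''+F'(X)w=0$ are the multiples of $X'$. Hence $(w,\beta)\mapsto w''+F'(X)w+\beta X'$ is an isomorphism from $\{w\in C^2_\omega:\int_0^\omega wX'=0\}\times\R$ onto $C^0_\omega$. For small $\eps$ and each real $\theta$, the contraction principle gives a solution $(w,\beta)=O(\eps)$ of
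\[
(X+w)''+F(X+w)+\beta X'=\eps\cos\frac{2\pi m(t-\theta)}{\omega}+\eps^2\varrho(X+w,X'+w').
\]
It is continuous in $\theta$, and the constants do not depend on $m$, $\theta$ or $\varrho$. Multiplying by $X'$ and integrating, we get
\[
\beta(\theta)\int_0^\omega X'^2\,dt=\eps\int_0^\omega X'(t)\cos\frac{2\pi m(t-\theta)}{\omega}\,dt+O(\eps^2).
\]
The integral on the right is a harmonic of order $m$ in $\theta$, with amplitude $2\pi m|\widehat X_m|$. If $\delta$ is small, $\beta$ therefore has at least $2m$ zeros modulo $\omega$. Each zero gives a solution $(X+w)(\cdot+\theta)$. These solutions are distinct, because $(\theta,w)$ are tubular coordinates in $L^2$ around the circle of translates of $X$.
\end{proof}

We now prove the three theorems, beginning with the general one.

\begin{proof}[Proof of Theorem \ref{B}]
(1) Suppose not. Then there are equations (\ref{norm}) with $c_k\neq0$ that have more than $(2+|\log|c_k||)^k$ periodic solutions. Form the limit as in Section 2. By Lemma \ref{broken} it is not broken. So all $A_j^k$ and $B_j^k$ converge, and $\sigma_j>0$ on $\R^2$ for all $j$.

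The map $\pi_j(u,v)=(u,-A_j(u,v))$ is locally biholomorphic, and it is injective on $\R^2$. It is therefore biholomorphic on a complex neighborhood of $[-M,M]^2$. The same holds for the corresponding maps $\pi_j^k$ on a fixed smaller neighborhood, and their inverses converge. The map
\[
(u,-A_j^k(u,v))\longmapsto(v,B_j^k(u,v))
\]
is the flow of the $k$-th equation from $t_j$ to $t_{j+1}$ in the coordinates $(q,p)=(y,y')$. Composing these $n$ maps, we see that the Poincar\'e maps $P_k$ are holomorphic on a fixed complex neighborhood of
\[
Y=\{\pi_0(x_0,x_1):x\in Z\},
\]
and converge there to a map $P$. A real fixed point of $P$ gives a real zero of $G$, so it belongs to $Y$.

By Lemma \ref{dir}(2), the form $A^k_j\,du+e^{c_k\tau}B^k_j\,dv$ is closed, and hence exact on $\R^2$. So each of the $n$ maps multiplies both $dp\wedge dq$ and $\oint p\,dq$ by $e^{-c_k\tau}$. Thus (\ref{area}) holds with $b_k=e^{-c_kT}$. Let $U$ be a small neighborhood of $Y$. For large $k$ it contains the initial values of all periodic solutions, and Lemma \ref{plane} gives a contradiction.

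(2) Suppose that the $k$-th equation has $k$ ordered periodic solutions. Again the limit is not broken. Along a subsequence, an unbounded number of the corresponding zeros of $G^k$ converge to one point $\bar x\in Z$. By (F1), $\bar x$ is not isolated. Normalizing the difference of two of these zeros and passing to the limit, we obtain a nonzero vector $v\ge0$ in $\ker DG(\bar x)$.

Let $Z^+$ be the set of nonisolated points of $Z$ at which the kernel contains a nonzero vector $v\ge0$. It is compact and nonempty. At a point of $Z^+$, (\ref{offd}) shows that $v_j=0$ implies $v_{j\pm1}=0$. Hence $v>0$. The kernel is spanned by $v$: from any other real vector in it we can subtract a multiple of $v$ to get a nonnegative vector with a zero entry, and this vector must vanish. By (F2), $Z^+$ is a compact one-dimensional manifold with positive tangent vectors. The coordinate $x_0$ then has no critical point on it, a contradiction.

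(3) Subtract one solution of the boundary-value problem, and use the indices $0,\dots,n$ without identifying $0$ and $n$. For the Dirichlet problem, put $x_0=x_n=0$ and treat these two indices as pinned. For the Neumann problem, put $G_0=A_0(x_0,x_1)$ and $G_n=B_{n-1}(x_{n-1},x_n)$, and omit the missing terms from $\lambda_0^k$ and $\lambda_n^k$. Estimate (\ref{coer}) still holds. No chain can close up, so the proof of Lemma \ref{broken} applies to every sequence of equations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $d\ge2$ be the degree of $g$, and let $b$ be its leading coefficient.

Suppose first that $\sup g'<\infty$, that is, $d$ is odd and $b<0$. For $|v|\le1$,
\[
\re g'(u+iv)=d\,b\,u^{d-1}+O(1+|u|^{d-2}),
\]
which is bounded above. Also $g'\le-1$ outside a compact real interval. Hence $g\in\mathcal G_M$ for large $M$. If $c\neq0$, Theorem \ref{B}(1) gives $N(g,c,T)<\infty$.

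Next we recall the usual ordering argument (compare \cite{CL1}):
\begin{equation}\label{ord}
\text{if }\sup g'\le(2\pi/T)^2\text{, then for every $c$ the solutions are totally ordered.}
\end{equation}
Indeed, suppose that the difference $y$ of two distinct solutions has a zero. Its zeros are simple, so two consecutive zeros are at distance at most $T/2$. Between them, $e^{ct/2}y$ solves an equation $w''+\alpha w=0$ with $\alpha<(2\pi/T)^2$; the inequality is strict because $g'$ is a nonconstant polynomial. This contradicts Sturm's comparison theorem. Together with Theorem \ref{B}(2), this proves finiteness in case (2).

Now let $c=0$ and $(2\pi/T)^2<\sup g'<\infty$. Choose $x_0$ with $g'(x_0)>(2\pi/T)^2$, and take $h\equiv g(x_0)$. Then $x_0$ is a center, and the orbits near it have periods less than $T$. The function $g-h$ has zeros on both sides of $x_0$. So the period annulus is bounded, its outer boundary contains an equilibrium, and the periods tend to infinity there. Some orbit therefore has period $T$, and its time translates are infinitely many solutions of (\ref{aa}).

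Finally, let $\sup g'=\infty$, with $c$ arbitrary. Replacing $x$ by $-x$ if necessary, we may assume that $b>0$. Consider the center $y=1$ of $y''+y^d-1=0$. Its period function is not constant: it tends to infinity at the separatrix if $d$ is even, and to zero at large energies if $d$ is odd. Choose a solution $X$, of minimal period $\omega$, to which Lemma \ref{mel} applies. Comparing degrees in the equation shows that $X$ is not a trigonometric polynomial. So there are arbitrarily large $m$ with $\widehat X_m\neq0$. Fix such an $m$, and put $\eps=\delta|\widehat X_m|$. For a large integer $l$, put
\[
\mu=l\omega/T,\quad b\lambda^{d-1}=\mu^2\ \ (\lambda>0),\quad h(t)=\lambda\mu^2\bigl(1+\eps\cos(2\pi mlt/T)\bigr).
\]
With $s=\mu t$ and $x(t)=\lambda y(s)$, the equation in (\ref{aa}) becomes
\[
y''+y^d-1=\eps\cos\frac{2\pi ms}{\omega}-\frac c\mu y'-\frac{g(\lambda y)-b\lambda^dy^d}{b\lambda^d}.
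\]
As $l\to\infty$, the last two terms tend to zero in $C^1$ on bounded sets. Lemma \ref{mel} gives $2m$ solutions $x$ of period $T/l$. Hence $N(g,c,T)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cc}]
Statement (1) follows from (\ref{ord}) and Theorem \ref{B}(2). The upper bound in (2) follows from Theorem \ref{B}(1).

For the lower bound in (2), recall that the nonconstant periodic solutions of $y''+ay-y^3=0$ are the translates of
\[
X(t)=\sqrt2\,k\,\Omega\operatorname{sn}(\Omega t,k),\qquad \Omega^2=a/(1+k^2),\quad 0<k<1 .
\]
The period $4K(k)/\Omega$ has positive derivative in $k$, and it increases from $2\pi/\sqrt a$ to infinity. Choose $k$ so that it equals $T$. The Fourier series of $\operatorname{sn}$ gives $|\widehat X_m|\ge C^{-1}q^{m/2}$ for odd $m$, where $q\in(0,1)$ is the nome. In Lemma \ref{mel}, take $\eps=C_1|c|^{1/2}$ and $\varrho=-cy'/\eps^2$, where the constant $C_1$ is so large that $\varrho$ has $C^1$-norm at most $1$. Every odd $m$ with $q^{m/2}\ge CC_1|c|^{1/2}/\delta$ is then admissible. Hence
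\[
N(a,c,T)\ge\frac{2\log(1/|c|)}{\log(1/q)}-O(1)\qquad(c\to0).
\]

For (3), put $\nu=\sqrt{a-c^2/4}$ and $R=2\sqrt a$. Since $\pi/\nu<T/n$, we can choose $\eta>0$ with $2\eta<\pi/\nu$ and $\pi/\nu+4\eta<T/n$. Let
\[
I=[-2\eta,\pi/\nu+2\eta],\qquad J=[-\eta,\pi/\nu+\eta].
\]
Let $w$ solve $w''+cw'+aw=w^3+|w|^3$ with $w(0)=0$ and $w'(0)>0$ small. Then $w/w'(0)$ is uniformly close to $e^{-ct/2}\sin(\nu t)/\nu$ on $I$. So $|w|<R$ on $I$, $w<0$ on $I\setminus J$, and $w(\pi/(2\nu))>0$. For $1\le j\le n$, let $I_j,J_j,w_j$ be the translates of $I,J,w$ by $jT/n$. The intervals $I_j$ are disjoint modulo $T$.

For each choice of signs $s\in\{+,-\}^n$, take $\alpha,\beta\in C^2_T$ such that
\[
(\alpha,\beta)=(w_j,R)\ \text{ on $I_j$ if }s_j=+,\qquad(\alpha,\beta)=(-R,-w_j)\ \text{ on $I_j$ if }s_j=-,
\]
and $\alpha<0<\beta$ elsewhere. Then $\alpha<\beta$ everywhere. Let $u\ge0$ be smooth and $T$-periodic, equal to $0$ on every $J_j$, and equal to a large constant $\Lambda$ outside the intervals $I_j$. Put $h=u''+cu'+au-u^3$. For $y=x-u$, the equation becomes
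\[
\mathcal Ly:=y''+cy'+ay-y^3-3uy(u+y)=0 .
\]

On each $I_j$ we have $\alpha''+c\alpha'+a\alpha-\alpha^3\ge\frac34|\alpha|^3$. Where $u\neq0$ we have $\alpha<0$, and hence $-3u\alpha(u+\alpha)\ge-\frac34|\alpha|^3$. So $\mathcal L\alpha\ge0$ on $I_j$. Similarly, $\beta''+c\beta'+a\beta-\beta^3\le0$ on $I_j$, and $\beta>0$ where $u\ne0$, so $\mathcal L\beta\le0$ there. Outside the intervals $I_j$, the term containing $\Lambda^2$ dominates. Thus, for one sufficiently large $\Lambda$, we have $\mathcal L\alpha\ge0\ge\mathcal L\beta$ everywhere, for all $2^n$ choices of $s$.

The method of lower and upper solutions \cite[Ch.~I]{DH} gives a $T$-periodic solution with $\alpha\le y\le\beta$. Its sign at the midpoint of $I_j$ is $s_j$, so the $2^n$ solutions are distinct.
\end{proof}

We close with three questions that the method leaves open.\medskip
\begin{enumerate}
\item Can one take $N(a,c,T)=O(\log(1/|c|))$ in Theorem \ref{Cc}(2)? The exponent in Lemma \ref{plane} comes from the choice of $H$ in Step 2, and we do not expect it to be sharp.\medskip
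\item For fixed $a$ and $c\neq0$, is $\log N(a,c,T)=O(T)$ as $T\to\infty$? By Theorem \ref{Cc}(3), this would be the exact order when $a>c^2/4$.\medskip
\item For which polynomials $f>0$ and $g$ does the Li\'enard equation
\[
x''+f(x)x'+g(x)=h(t)
\]
admit a bound independent of $h$?
\end{enumerate}

\end{document}
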